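\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\gn}{\mathfrak g^\natural}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vac}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\tV}{\widetilde V}
\newcommand{\ad}{\operatorname{ad}}

\title[Higgsing and graded unitarity]{Higgsing and four-dimensional unitarity of vertex algebras}
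\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Unitarity of a four-dimensional $\mathcal N=2$ superconformal field theory appears in its vertex algebra as graded unitarity, a positivity condition relative to the $R$-filtration. We determine how this structure behaves under Higgsing, that is, under minimal Drinfeld--Sokolov reduction. For every graded unitary vertex operator algebra with a simple flavour symmetry, the $R$-filtration is induced from the corresponding free field realization. If the reduction is of CFT type, it is graded unitary as soon as its filtration is non-degenerate, and this condition cannot be omitted. Under the same hypotheses we obtain gaps in the possible flavour levels: an $E_8$ symmetry has $k=-6$ or $k\leq-10$, and an $F_4$ symmetry has $k=-5/2$ or $k\leq-3$. Finally, for every simple $\g\neq\fsl_2$ we classify the graded unitary algebras $L_k(\g)$ for all real $k$ down to the lowest collapsing level, with no assumption on the filtration.
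\end{abstract}

\maketitle

\section{Introduction}

The construction of \cite{BeemEtAl} assigns a vertex operator algebra to every four-dimensional $\mathcal N=2$ superconformal field theory (SCFT). Flavour symmetries give affine subalgebras of level $k=-k_{\mathrm{4d}}/2$, and the Higgs branch is expected to be the associated variety \cite{BeemRastelli}. Such predictions have been confirmed in many examples. Most recently, Adamovi\'c, Dai and Sun \cite{ADS} determined the maximal ideal, the associated variety and the characters of $L_{-3}(F_4)$, which had been attached to a rank-one theory in \cite{LiXieYan}. These results do not test the basic property of the parent theory, namely its unitarity.

Ardehali, Beem, Lemos and Rastelli \cite{ABLR} identified the form that this property takes in the vertex algebra, and called it \emph{graded unitarity}. It requires a good filtration, the $R$-filtration, on whose successive pieces the invariant form is definite with alternating signs. Assuming a specific filtration, they derived necessary conditions for Virasoro algebras and for affine algebras of small rank. Further conditions of this kind were obtained in \cite{BeemKulkarni,Kulkarni}.

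There are two basic ways to produce new SCFTs from old ones. The first is gauging, which corresponds to semi-infinite cohomology. Beem and Garner \cite{BeemGarner} proved that it preserves graded unitarity, using K\"ahler identities that go back to \cite{FGZ}. The second is Higgsing, which corresponds to Drinfeld--Sokolov reduction \cite{ClassS}. Here their method does not apply, because the adjoint of the constraint $e(z)=1$ is not one of the constraints. Higgsing is also expected to control the $R$-filtration itself. It was conjectured in \cite{BMR}, see also \cite[Section~1]{ABLR}, that this filtration is induced from a free field realization in terms of the Higgsed theory.

In this paper we address both questions for Higgsing along a minimal nilpotent element. We do not use Hodge theory on the BRST complex. Instead we show that the invariant form of the reduction is the limit of the original form on states of large flavour charge.

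\subsection{Summary of results}

Let $V$ be a graded unitary vertex operator algebra, and let $\g\subset V_1$ be a simple Lie subalgebra of level $k$, stable under the conjugation. Let $(e,h,f)$ be the $\fsl_2$-triple of the highest root $\theta$. Inverting $e(z)$ gives an embedding
$$
 V\hookrightarrow W\otimes\Pi,\qquad W=W^\circ\otimes B .
$$
Here $\Pi$ is a half-lattice vertex algebra, $B$ is a $\beta\gamma$-system, and $W^\circ=H^0_{DS,f}(V)$ is the minimal reduction. For $V=L_k(\fsl_2)$ this is the realization of Semikhatov and Adamovi\'c \cite{Adamovic}.

\begin{theorem}\label{thm:main}
The following statements hold.
\begin{enumerate}
\item There is a good filtration on $W$ such that the $R$-filtration of $V$ is induced from the tensor product filtration on $W\otimes\Pi$.
\item Suppose that $W$ is of CFT type. Then $W$ has a natural conjugation, for which it is weakly polarized in the sense of Section~\ref{sec:prelim}. If the invariant form of $W$ is non-degenerate on each step of the filtration, then $W$ and $W^\circ$ are graded unitary.
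\end{enumerate}
\end{theorem}

We call the Higgsing \emph{regular} if $W$ is of CFT type and its filtration is non-degenerate in this sense. Non-degeneracy is part of the definition of graded unitarity, and Remark~\ref{rem:degenerate} shows that it can fail.

For $\g\neq\fsl_2$, let $p(k)$ be the monic quadratic polynomial whose roots are the collapsing levels of $\g$ \cite{AKMPP}, and let $k_*$ be its smaller root. The roots are listed in Table~\ref{table}.

\begin{theorem}\label{thm:gap}
Let $\g\neq\fsl_2$, and suppose that the Higgsing is regular or that $V=L_k(\g)$. Then either $k\leq k_*$, or $\g$ is of type $C$, $E$ or $F$ and $k$ is the larger root of $p$.
\end{theorem}

For $F_4$, $E_6$, $E_7$ and $E_8$, the inequalities of \cite{BeemEtAl} are $k_{\mathrm{4d}}\geq5,6,8,12$. Theorem~\ref{thm:gap} excludes in addition the intervals
$$
 (5,6),\qquad(6,8),\qquad(8,12),\qquad(12,20).
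$$
The algebra $L_{-3}(F_4)$ of \cite{ADS} lies at the far end of the first of these gaps.

\begin{theorem}\label{thm:classification}
Let $\g\neq\fsl_2$, and let $k\geq k_*$ be real and nonzero. Then $L_k(\g)$ is graded unitary if and only if $(\g,k)$ is one of
\begin{gather*}
 (\fsl_n,-\tfrac n2),\ n\text{ odd};\qquad
 (\fso_n,-\tfrac{n-4}2),\ n\geq8,\ n\equiv0,1\ (\mathrm{mod}\ 4);\qquad(\fso_7,-2);\\
 (\fsp_{2n},-\tfrac12),\qquad(\fsp_{2n},-\tfrac{n+2}2),\qquad(G_2,-\tfrac53),\qquad
 (F_4,-\tfrac52),\qquad(F_4,-3);\\
 (E_6,-3),\qquad(E_7,-4),\qquad(E_8,-6),\qquad(E_8,-10).
\end{gather*}
In each case the $R$-filtration is unique.
\end{theorem}

In particular, $L_{-3}(F_4)$ and $L_{-10}(E_8)$ are graded unitary. The algebras $L_{-4}(E_6)$ and $L_{-6}(E_7)$ are not, although they satisfy the level inequalities of \cite{BeemEtAl}. We do not treat reductions at general nilpotent elements, and we do not classify the levels below $k_*$.

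Section~\ref{sec:prelim} fixes conventions. Section~\ref{sec:affine} describes the only possible $R$-filtration of $L_k(\g)$, which is needed for the applications. Sections~\ref{sec:free} and~\ref{sec:limit} prove the two parts of Theorem~\ref{thm:main}. Theorems~\ref{thm:gap} and~\ref{thm:classification} are proved in Section~\ref{sec:levels}.

\section{Preliminaries and conventions}\label{sec:prelim}

\subsection{Polarized spaces}
Let $M=\bigoplus_{N\in\frac12\Z_{\geq0}}M_N$ have finite-dimensional pieces, orthogonal for a form $S$ that is antilinear in its first argument. We consider finite increasing filtrations $F_pM_N$, indexed by $p\in N+\Z$, and we assume that $i^{2p}S$ is Hermitian on $M_N$.

We call $M_N$ \emph{polarized} if $S$ is non-degenerate on each $F_pM_N$ and $i^{2p}S$ is positive definite on
$$
 M_N^p=F_pM_N\cap(F_{p-1}M_N)^\perp .
$$
Then $M_N=\bigoplus_pM^p_N$. We refer to $p$ as the \emph{degree}, and write $\|\cdot\|$ for the norm defined by $\bigoplus_p i^{2p}S$.

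We call $M$ \emph{weakly polarized} if the following holds for all $N$ and $p$. Whenever $F_{p-1}M_N$ and all $M_{N'}$ with $N'<N$ are polarized, $i^{2p}S$ is positive semidefinite on $M_N^p$. By induction, a weakly polarized space is polarized if $S$ is non-degenerate on every $F_pM_N$.

An operator has \emph{order $r$} if it maps $F_p$ into $F_{p+r}$ for all $p$. A field $\sum a_{(n)}z^{-n-1}$ has \emph{type $r$} if all its modes have order $r$ and those with $n\geq0$ have order $r-1$. A filtration of a vertex algebra is \emph{good} if $\vac\in F_0$ and $Y(a,z)$ has type $p$ for all $a\in F_p$.

\subsection{Graded unitarity}
Our vertex operator algebras are purely even and $\frac12\Z$-graded. Let $V$ be of CFT type, with an invariant bilinear form normalized by $(\vac,\vac)=1$. A \emph{conjugation} is an antilinear automorphism $\rho$ that fixes $\omega$ and satisfies $\rho^2=(-1)^{2L_0}$. Put $S(x,y)=(\rho x,y)$. Then
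\begin{equation}\label{eq:invariance}
 S(Y(a,z)x,y)=S\bigl(x,Y(e^{zL_1}e^{i\pi L_0}z^{-2L_0}\rho a,z^{-1})y\bigr).
\end{equation}
Following \cite{ABLR,BeemGarner}, $V$ is \emph{graded unitary} if it has a conjugation and a $\rho$-stable good filtration, the \emph{$R$-filtration}, for which every $V_N$ is polarized and
\begin{equation}\label{eq:axioms}
 F_pV=0\quad(p<0),\qquad F_0V=\C\vac,\qquad\omega\in F_1V,\qquad V_N\subset F_NV .
\end{equation}
Replacing $\rho$ by $\rho^{-1}$ exchanges the two possible sign conventions in half-integral weight.

In a graded unitary algebra, $-S$ is positive definite on $V_1$. Hence a $\rho$-stable simple subalgebra $\g\subset V_1$ has level $k<0$, and $\rho|_\g$ is the conjugation of a compact form. We choose the triple of $\theta$ so that $\rho e=-f$ and $\rho h=-h$. Then $e(n)$ and $h(n)$ have adjoints $f(-n)$ and $h(-n)$.

\section{The filtration of $L_k(\g)$}\label{sec:affine}

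In this section we show that the signs determine the filtration of an affine vertex algebra. The statement is modelled on the conjecture of Schmid and Vilonen on Hodge filtrations \cite{SchmidVilonen}, but we use no Hodge modules.

Let $k\neq-h^\vee$ be real, put $\kappa=k+h^\vee$, and equip $V=L_k(\g)$ with the compact conjugation. Let $C(\mu)$ be the Casimir eigenvalue on the irreducible $\g$-module of highest weight $\mu$, normalized by $C(\theta)=2h^\vee$. Write $V_{N,\mu}$ for the $\mu$-isotypic part of $V_N$, and put
$$
 \epsilon=\epsilon(N,\mu)=\kappa N-\tfrac12C(\mu).
$$

Let $\mathfrak u=t^{-1}\g[t^{-1}]$, with its standard positive definite form. Let $C_j$ be the part of $\bigwedge^j\mathfrak u\otimes V$ of total weight $N$ and type $\mu$, so that $C_0=V_{N,\mu}$. Let $\delta:C_j\to C_{j-1}$ be the Chevalley--Eilenberg differential and $\delta^\dagger$ its adjoint for $S$. The Laplacian formula of Kostant and Garland--Lepowsky \cite{GL}, \cite[Section~3.4]{Kumar} states that
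\begin{equation}\label{eq:laplacian}
 \delta\delta^\dagger+\delta^\dagger\delta=\epsilon .
\end{equation}
It follows from the commutation relations and the Sugawara formula for $L_0$, and does not require $S$ to be definite.

\begin{proposition}\label{prop:canonical}
There is a unique filtration of $V=L_k(\g)$ such that $\vac\in F_0\setminus F_{-1}$, the currents have type $1$, and $V$ is weakly polarized. It is polarized, and for $N>0$ it satisfies
$$
 F_pV_{N,\mu}=
 \begin{cases}
 V_{N,\mu}\cap\sum_{n>0}\g(-n)F_{p-1}V,&\epsilon\leq0,\\
 \{v\in V_{N,\mu}:\g(n)v\subset F_pV\text{ for all }n>0\},&\epsilon\geq0.
 \end{cases}
$$
\end{proposition}

\begin{proof}
\emph{Existence.} Suppose that the filtration has been constructed in weights less than $N$. Then $C_j$ is polarized for $j\geq1$, with $\bigwedge\mathfrak u$ in degree $0$. Between these spaces $\delta$ has order $1$ and $\delta^\dagger$ has order $0$. Thus
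$$
 \delta=\delta_0+\delta_1,\qquad\delta^\dagger=\delta_0^*-\delta_1^*,
$$
where $\delta_r$ is homogeneous of degree $r$ and $*$ denotes the adjoint for $\|\cdot\|$. Taking homogeneous components in $\delta^2=0$ and in \eqref{eq:laplacian} gives
\begin{equation}\label{eq:kahler}
 \delta_0^2=\delta_1^2=\{\delta_0,\delta_1\}=\{\delta_0,\delta_1^*\}=0,\qquad
 \{\delta_0,\delta_0^*\}-\{\delta_1,\delta_1^*\}=\epsilon,
\end{equation}
wherever $C_0$ is not involved.

Let $K\subset C_1$ and $H\subset C_2$ be the joint kernels of $\delta_0^*$ and $\delta_1^*$. Since $C_2=H+\delta_0C_3+\delta_1C_3$, we have
$$
 C_1=K+\delta_0H+\delta_1H+\delta_0\delta_1C_3 .
$$
The last summand equals $\delta\delta_1C_3$, so it is killed by $\delta$.

By \eqref{eq:kahler}, the space $H$ is stable under $\delta_0^*\delta_0$. On $H$ we have $\delta_0^*\delta_1=\delta_1^*\delta_0=0$ and $\delta_0^*\delta_0-\delta_1^*\delta_1=\epsilon$. Choose an orthonormal basis of $H$ consisting of homogeneous eigenvectors $x$ of $\delta_0^*\delta_0$. Put
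$$
 a=\|\delta_0x\|^2,\qquad b=\|\delta_1x\|^2=a-\epsilon,\qquad
 w_x=\delta\delta_1x=-\delta\delta_0x\in C_0 .
$$
The vectors $\delta_0x$ and $\delta_1x$ are all orthogonal to one another and to $K$. The map $\delta:C_1\to C_0$ is onto, so $C_0$ is spanned by $\delta K$ and the $w_x$. Equation \eqref{eq:laplacian} on $C_1$ gives
\begin{equation}\label{eq:adjoints}
 \delta^\dagger\delta y=\epsilon y\quad(y\in K),\qquad
 \delta^\dagger w_x=b\,\delta_0x+a\,\delta_1x .
\end{equation}
Hence the $w_x$ and the spaces $\delta K^p$ are mutually $S$-orthogonal. For $x\in H^p$ and $y\in K^p$,
$$
 S(w_x,w_x)=(-1)^{p+1}ab,\qquad S(\delta y,\delta y)=(-1)^p\epsilon\|y\|^2 .
$$
If $ab=0$ then $w_x=0$. If $\epsilon=0$ then $\delta K=0$, since $\delta^\dagger$ is injective on $C_0$.

Place $w_x$ in degree $p+1$ for $x\in H^p$. Place $\delta K^p$ in degree $p$ if $\epsilon>0$, and in degree $p+1$ if $\epsilon<0$. This is a $\g$-invariant polarization of $C_0$, and $\delta:C_1\to C_0$ has components of degrees $0$ and $1$ only. So the currents have type $1$ up to weight $N$.

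Put $F_p^-=\delta F_{p-1}C_1$ and $F_p^+=\{v\in C_0:\delta^\dagger v\in F_pC_1\}$. By \eqref{eq:adjoints},
$$
 F_p^-=\operatorname{span}\{w_x:\deg x<p\}\oplus\bigoplus_{r<p}\delta K^r,\qquad
 F_p^+=F_p^-\oplus\delta K^p .
$$
This proves the formula for $F_p$.

\emph{Uniqueness.} Let $F'$ be another such filtration. Suppose that it agrees with $F$ in weights less than $N$, and on $V_N$ up to the step $p-1$. Since the currents have type $1$, we have $F'_pC_0=F_p^-\oplus E$ for some $E\subset\delta K^p$, and $E$ is orthogonal to $F_{p-1}$.

If $\epsilon<0$, semidefiniteness at $(N,p)$ forces $E=0$. As this holds for all $\mu$ with $\epsilon<0$, the space $F'_pV_N$ is polarized. If $\epsilon>0$, the orthogonal complement of $E$ in $\delta K^p$ lies in $F'_{p+1}\cap(F'_p)^\perp$ and has sign $(-1)^p$. It vanishes by semidefiniteness at $(N,p+1)$. Hence $F'_p=F_p$ on $V_N$.
\end{proof}

We call $F$ the \emph{canonical filtration}. By uniqueness it is $\rho$-stable, and clearly $V_N\subset F_NV$. If $k<-h^\vee$, then $\epsilon<0$ throughout. In that case $F$ is the PBW filtration, which is good.

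\begin{corollary}\label{cor:criterion}
Let $k\neq0$. Then $L_k(\g)$ is graded unitary if and only if $-h^\vee<k<0$ and the canonical filtration is good. In that case the canonical filtration is the $R$-filtration.
\end{corollary}

\begin{proof}
Graded unitarity forces $k<0$. It also forces the central charge $2S(\omega,\omega)$ to be negative, so $\kappa>0$. The filtration is then the canonical one by Proposition~\ref{prop:canonical}.

Conversely, let $-h^\vee<k<0$. Then $\epsilon(2,0)>0$, so $\omega\in F_1$. Also $\epsilon(1,\theta)=k<0$, so $F_0V_1=0$. A nonzero vector of least positive weight in $F_0V$ would therefore be killed by $\g(1)$ and hence be singular, which is impossible. Thus \eqref{eq:axioms} holds.
\end{proof}

\begin{lemma}\label{lem:conformal}
Suppose that the conformal vector of a graded unitary algebra $U$ is the Sugawara vector of a $\rho$-stable simple subalgebra $\g\subset U_1$ of level $k$. Then $L_k(\g)$ is graded unitary.
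\end{lemma}

\begin{proof}
Let $V\subset U$ be the subalgebra generated by $\g$. It suffices to show that each $V_N$ is graded by the degree. Then $V$ is polarized, hence simple, and it inherits all the axioms.

Assume this in weights less than $N$, and use the notation of the proof of Proposition~\ref{prop:canonical}. The identities \eqref{eq:kahler} hold on the whole complex of $U$, including $C_0$. So $w_x=\delta_0\delta_1x$ is homogeneous. For $y\in K$ we have $\delta_0^*\delta_1y=0$, and therefore
$$
 -\|\delta_1^*\delta_1y\|^2=\epsilon\|\delta_1y\|^2 .
$$
Thus $\delta_1y=0$ if $\epsilon\geq0$. In the same way $\delta_0y=0$ if $\epsilon\leq0$. Hence $\delta K$ is graded, and so is $V_N$.
\end{proof}

\section{The free field realization}\label{sec:free}

Throughout this section and the next, $V$ is a vertex operator algebra of CFT type with a conjugation $\rho$. We assume that $V$ is polarized by a $\rho$-stable filtration with $\vac\in V^0$. We also fix a simple subalgebra $\g\subset V_1$ of level $k<0$, on which $\rho$ is the compact conjugation, and whose currents have type $1$.

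These assumptions hold if $V$ is graded unitary. They also hold for $L_k(\g)$ with its canonical filtration when $k<0$. We do not assume that $F$ is good. Put $\mathsf t=e(-1)$.

\begin{lemma}\label{lem:torsion}
If $v\in V$ and $\mathsf tv\in F_{p+1}$, then $v\in F_p$.
\end{lemma}

\begin{proof}
Comparing each mode with its adjoint, we can write $\mathsf t=\mathsf t_0+\mathsf t_1$ and $f(1)=f_0+f_{-1}$, where subscripts denote degrees. The zero modes of $\g$ are homogeneous of degree $0$. We must show that $\mathsf t_1$ is injective.

The relation $[f(1),\mathsf t]=k-h(0)$ gives $[f_0,\mathsf t_1]=0$. So $\ker\mathsf t_1$ is stable under $f_0$, $e(0)$ and $h(0)$. If it is nonzero, it contains a vector $v\neq0$ of some degree $p$ such that $f_0v=e(0)v=0$ and $h(0)v=2jv$. Necessarily $j\geq0$. Now $\mathsf tv$ has degree $p$, $f(1)v$ has degree $p-1$, and
$$
 S(\mathsf tv,\mathsf tv)=S(f(1)v,f(1)v)+(k-2j)S(v,v).
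$$
Multiplying by $i^{2p}$ gives $\|\mathsf tv\|^2=-\|f(1)v\|^2+(k-2j)\|v\|^2<0$, a contradiction.
\end{proof}

\subsection{Localization}
Put $\tV=\C[\mathsf t^{\pm1/2}]\otimes_{\C[\mathsf t]}V$. By Lemma~\ref{lem:torsion}, $V$ embeds in $\tV$. We have
$$
 [\mathsf t,Y(a,z)]=\sum_{n\geq0}(-1)^nz^{-1-n}Y(e(n)a,z),
$$
and the $e(n)$ with $n\geq0$ are jointly locally nilpotent. So $\ad\mathsf t$ is nilpotent on each field, and the fields of $V$ extend to $\tV$ by the binomial formula.

Expanding in powers of $e(z)/\mathsf t-1$ defines fields $e(z)^s$, for $s\in\frac12\Z$, and
$$
 \log(e(z)/\mathsf t)=\ell-\sum_{n\neq0}c(n)z^{-n}/n .
$$
The fields $e(z)^s$ commute with one another. They are local with respect to each $Y(a,w)$, because $\ad e(z)$ is also nilpotent on $Y(a,w)$. By the existence theorem, $\tV$ is a vertex algebra. We grade it by $\Delta=L_0-h(0)/2$.

Put $c(0)=0$, $d(n)=h(n)-\frac k2c(n)$ and $e^{sc}=\mathsf t^s\exp(s\ell)$. From $[h(n),e(z)]=2z^ne(z)$ we obtain
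\begin{equation}\label{eq:heisenberg}
\begin{gathered}
 {}[d(n),c(l)]=2n\delta_{n+l,0},\qquad[c(n),c(l)]=[d(n),d(l)]=0,\\
 e(z)^s=e^{sc}\exp\Bigl(-s\sum_{n\neq0}c(n)z^{-n}/n\Bigr).
\end{gathered}
\end{equation}
The operator $e^{sc}$ commutes with $c(n)$ and $d(n)$ for $n\neq0$. So $h(z)$ and $e(z)^{\pm1/2}$ generate the half-lattice vertex algebra
$$
 \Pi=\bigoplus_{s\in\frac12\Z}\cH\,e^{sc},\qquad\cH=\C[c(-n),d(-n):n>0].
$$
We filter $\Pi$ by giving $c(-n)$, $d(-n)$ and $e^{sc}$ the degrees $0$, $1$ and $s$. This filtration is good.

Let $W$ be the commutant of $\Pi$ in $\tV$. It is the joint kernel of $h(0)$ and of the $c(n)$, $d(n)$ with $n>0$. Set
$$
 F_p\tV=\sum_s\mathsf t^sF_{p-s}V,\qquad F_pW=W\cap F_p\tV .
$$
Lemma~\ref{lem:torsion} says that $V\cap F_p\tV=F_pV$.

\begin{theorem}\label{thm:free}
We have $\tV=W\otimes\Pi$ as filtered vertex algebras. The filtration of $V$ is good if and only if that of $W$ is good.
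\end{theorem}

\begin{proof}
The currents $e(z)$ and $h(z)$ have type $1$ on $\tV$. In the expansion of $\log(e(z)/\mathsf t)$, every term with a non-positive power of $z$ contains some $e(n)$ with $n\geq0$. Hence $e^{sc}$ has order $s$. For $n>0$, the operators $c(-n)$, $d(n)$, $d(-n)$ and $c(n)$ have orders $0$, $0$, $1$ and $-1$.

Suppose that $[A^-,A^+]=1$, that $A^\pm$ has order $\pm r$, and that $A^-$ is locally nilpotent. Then every $u\in F_p$ is uniquely of the form $\sum_n(A^+)^nu_n$ with $A^-u_n=0$, where
\begin{equation}\label{eq:stone}
 u_n=\frac1{n!}\sum_{l\geq0}\frac{(-1)^l}{l!}(A^+)^l(A^-)^{l+n}u\in F_{p-nr}.
\end{equation}
Apply this to the pairs $(d(n)/2n,\,c(-n))$ and $(c(n)/2n,\,d(-n))$, and use $e^{sc}$ to shift the eigenvalue of $h(0)$ to zero. This proves the first assertion.

If $F_W$ is good, then so is the tensor product filtration, and so is its restriction to $V$. Conversely, let $u\in F_pW$ and $v\in F_qW$. We may assume that $a=u\otimes e^{sc}$ and $b=v\otimes e^{s'c}$ lie in $V$ for some $s$ and $s'$. By \eqref{eq:heisenberg}, $u_{(n)}v$ is the coefficient of $e^{(s+s')c}$ in $a_{(n)}b$. So goodness of $F$ implies goodness of $F_W$.
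\end{proof}

This proves Theorem~\ref{thm:main}(1). Let $\omega_\Pi$ be the conformal vector of $\Pi$ for which $e$ and $h$ are primary of weight one. Its central charge is $6k+2$ \cite{Adamovic}. The difference $\omega_W=\omega-\omega_\Pi$ commutes with $e$ and $h$, so it is a conformal vector of $W$. Its grading is $\Delta$.

\subsection{The minimal reduction}
Let $\g=\bigoplus_j\g_j$ be the eigenspace decomposition of $\ad h/2$, and let $\gn$ be the centralizer of $(e,h,f)$. The fields $x(z)e(z)^{-1/2}$, for $x\in\g_{1/2}$, lie in $W$ and have type $1/2$. They generate a $\beta\gamma$-system $B$. Let $W^\circ$ be its commutant in $W$.

\begin{lemma}\label{lem:minimal}
We have $W=W^\circ\otimes B$ as filtered vertex algebras, with the generators of $B$ in degree $1/2$. Moreover $W^\circ\cong H^0_{DS,f}(V)$, and the currents of $\gn$ in $W^\circ$ have type $1$.
\end{lemma}

\begin{proof}
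The first assertion follows from \eqref{eq:stone}. The currents of $\gn$ in $W^\circ$ differ from those in $V$ by bilinears in $B$, which gives the last assertion.

On the BRST complex of \cite{KW}, the operator $\mathsf t$ is a chain map homotopic to the identity. Hence $H_{DS,f}(V)$ is obtained from $H_{DS,f}(\tV)$ by setting $\mathsf t^{1/2}=1$. The currents of $\g_{>0}$ lie in $B\otimes\Pi$, so
$$
 H_{DS,f}(\tV)=W^\circ\otimes H_{DS,f}(B\otimes\Pi).
$$
We compute the last factor in two steps, and both are Koszul complexes. The reduction of $\Pi$ by $e(z)=1$ is $\C[e^{c/2}]/(e^c-1)$. The reduction of $B$ together with the neutral fields, by $\g_{1/2}$, is $\C$.
\end{proof}

\section{The limit of large charge}\label{sec:limit}

In this section we recover the invariant form of $W$ from that of $V$. We assume that $W$ is of CFT type.

Let $\sigma=\exp(e(0))\exp(-f(0))\exp(e(0))$, and put $\rho'=\sigma\rho$. The automorphism $\sigma$ commutes with $\rho$ and preserves $F$. So $\rho'$ is a filtered antilinear automorphism of $V$ that fixes $e$, $h$ and $f$. Extend it to $\tV$ by letting it commute with $\mathsf t^{1/2}$. Since $\rho'^2=(-1)^{h(0)+2L_0}=(-1)^{2\Delta}$, it restricts to a conjugation of $W$.

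\begin{theorem}\label{thm:limit}
There is a form $S_W$ on $W$ that satisfies $S_W(\vac,\vac)=1$ and \eqref{eq:invariance} with respect to $\rho'$. For this form, $W$ is weakly polarized.
\end{theorem}

\begin{proof}
\emph{Step 1: rescaling.} Write $W=W^{\bar0}\oplus W^{\bar1}$, where $w\otimes e^{mc}\in V[\mathsf t^{-1}]$ for $w\in W^{\overline{2m}}$. For positive $m\in\frac12\Z$ define
$$
 \iota_m:W^{\overline{2m}}\otimes\cH\longrightarrow\tV,\qquad
 \iota_m(w\otimes u)=m^{(a-b)/2}\,w\otimes u\,e^{mc},
$$
where $u$ is a monomial with $a$ factors $c(-n)$ and $b$ factors $d(-n)$.

Fix a value of $\Delta$. The source of $\iota_m$ is then finite-dimensional. So for large $m$ the image is exactly the subspace of $V$ with this value of $\Delta$ and with $h(0)=2m$. Put
$$
 S_m(x,y)=\frac{i^{2m}}{\nu_m}S(\iota_mx,\iota_my),\qquad
 \nu_m=\frac{\Gamma(m+1)\Gamma(m-k)}{\Gamma(-k)} .
$$
By Theorem~\ref{thm:free}, $S_m$ polarizes the tensor product filtration on this subspace of $W\otimes\cH$. For integral $m$ we have $S(\mathsf t^m\vac,\mathsf t^m\vac)=(-1)^m\nu_m$, so $S_m(\vac,\vac)=1$. Note also that $\nu_{m+j}/\nu_m\sim m^{2j}$.

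Let $A$ be an operator that raises $h(0)$ by $2j$, and put $A_m=\iota_{m+j}^{-1}A\iota_m$. If $S(Ax,y)=S(x,A^\dagger y)$, then
\begin{equation}\label{eq:rescaled}
 S_{m+j}(A_mx,y)=S_m(x,A_m^\ddagger y),\qquad
 A^\ddagger_m=i^{2j}\frac{\nu_m}{\nu_{m+j}}(A^\dagger)_{m+j}.
\end{equation}
All limits below are limits of matrix entries as $m\to\infty$. We have $d(0)_m=2m$, and for $n\neq0$
$$
 c(n)_m=m^{-1/2}c(n),\qquad d(n)_m=m^{1/2}d(n).
$$
Consequently, if $u\in\tV$ has degree at most $r$ in the variables $d(-n)$, then $m^{-r}Y(u,z)_m$ converges. The limit is obtained from the part of $u$ of degree $r$ by the substitution
\begin{equation}\label{eq:substitution}
 d(z)\mapsto2/z,\qquad c(z)\mapsto0,\qquad e(z)^s\mapsto1 .
\end{equation}

\emph{Step 2: the current $f$.} The vector $f$ lies in $(W\otimes\cH)e^{-c}$ and has $\Delta=2$. For $n\geq0$, the vector $e(n)f$ lies in $\vac\otimes\Pi$. By \eqref{eq:heisenberg}, an element of $\Pi$ killed by all $e(n)$ with $n\geq0$ involves no $d$. So all terms of $f$ that involve $d$ lie in $\vac\otimes\Pi$. The relation $e(0)f=h$ then gives
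\begin{equation}\label{eq:f}
 f=-\tfrac14d(-1)^2e^{-c}+(\text{terms of degree at most one in }d).
\end{equation}

\emph{Step 3: the oscillators.} Let $n\neq0$. For $A=m^{-1/2}h(n)$ we get $A_m\to d(n)$ and $A_m^\ddagger\to d(-n)$. For $A=-n\sqrt m\,e(n-1)$, equation \eqref{eq:heisenberg} gives $A_m\to c(n)$. By \eqref{eq:f},
$$
 f(z)_m=-\frac{m^2}{z^2}\Bigl(1+m^{-1/2}\sum_{l\neq0}\Bigl(d(l)+\frac{c(l)}l\Bigr)z^{-l}+O(m^{-1})\Bigr).
$$
Since $e(n-1)^\dagger=f(1-n)$, it follows that $A_m^\ddagger\to c(-n)-n\,d(-n)$.

Let $S_\cH$ be the form on $\cH$ with these adjoints and with $S_\cH(1,1)=1$. Its Gram matrix on the pair $c(-n),d(-n)$ is
$$
 \begin{pmatrix}2n^2&2n\\2n&0\end{pmatrix}.
$$
So $c(-n)$ has positive norm, and its orthogonal complement $d(-n)-c(-n)/n$ has negative norm. Hence $S_\cH$ polarizes $\cH$.

\emph{Step 4: the fields of $W$.} Let $w\in W^{\bar0}\cup W^{\bar1}$ be homogeneous, and choose $j\geq0$ such that $a=w\otimes e^{jc}\in V$. Then $Y(a,z)_m\to Y_W(w,z)$.

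The vector $\rho'a=\rho'w\otimes e^{jc}$ is an $\fsl_2$-highest weight vector of spin $j$. Therefore
$$
 \rho a=\sigma^{-1}\rho'a=\frac{f(0)^{2j}}{(2j)!}\bigl(\rho'w\otimes e^{jc}\bigr).
$$
By Step 2, $f(0)$ raises the degree in $d$ by at most one. On leading terms it acts on the factor $\Pi$ only, by a derivation $D$ of the commutative algebra $\operatorname{gr}\Pi$. From $f(0)e=-h$, $f(0)h=2f$ and \eqref{eq:f} we find
$$
 De^{c/2}=-\tfrac12d(-1)e^{-c/2},\qquad D^2e^{c/2}=0 .
$$
Thus the leading term of $\rho a$ is $\rho'w\otimes(-\frac12d(-1))^{2j}e^{-jc}$. By \eqref{eq:substitution},
$$
 m^{-2j}Y(\rho a,z^{-1})_m\longrightarrow(-z)^{2j}Y_W(\rho'w,z^{-1}).
$$
The vector $e^{jc}$ is primary of weight $j$, and $\sigma$ commutes with $L_0$ and $L_1$. So \eqref{eq:invariance} and \eqref{eq:rescaled} give
$$
 Y(a,z)^\ddagger_m\longrightarrow
 i^{2j}e^{i\pi j}z^{-2j}(-z)^{2j}\,
 Y_W\bigl(e^{zL_1}e^{i\pi L_0}z^{-2L_0}\rho'w,z^{-1}\bigr),
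$$
where $L_0$ and $L_1$ are now those of $W$. The prefactor equals $1$.

\emph{Step 5: convergence.} Each monomial of $W\otimes\cH$ is the limit of a product of operators $A_m$ from Steps 3 and 4, applied to $\vac$. Move these operators to the other side by \eqref{eq:rescaled}. Their adjoints converge, and $S_{m'}(\vac,\vac)=1$ for integral $m'$. Hence $S_m$ converges as $m\to\infty$ in each class modulo $\Z$.

Declare $W^{\bar0}\otimes\cH$ and $W^{\bar1}\otimes\cH$ to be orthogonal. By Steps 3 and 4, the limit is $S_W\otimes S_\cH$, where $S_W$ satisfies \eqref{eq:invariance} for $\rho'$.

\emph{Step 6: signs.} Suppose that $F_{p-1}W_N$ and all $W_{N'}$ with $N'<N$ are polarized. Then the limit form is non-degenerate on $E=F_{p-1}(W\otimes\cH)_N$. Let $w\in W_N^p$, which we may assume to have a definite parity. It is orthogonal to $E$ for the limit form. Let $w_m$ be its projection to the $S_m$-orthogonal complement of $E$ in the sector of that parity. Then $w_m\to w$ and $i^{2p}S_m(w_m,w_m)\geq0$. Hence $i^{2p}S_W(w,w)\geq0$.
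\end{proof}

Suppose in addition that $F_{-1/2}W_{1/2}=0$. Then Theorem~\ref{thm:limit} shows that $iS_W$ is positive definite on $B_{1/2}$, so $B$ is polarized. The form $S_W$ is the tensor product of its restrictions to $W^\circ$ and $B$. Therefore $W^\circ$ is weakly polarized, and it is polarized if $W$ is.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The filtration of $W$ is good by Theorem~\ref{thm:free}. It is weakly polarized by Theorem~\ref{thm:limit}, hence polarized if it is non-degenerate. It remains to check \eqref{eq:axioms}.

The inclusions $\omega_W\in F_1W$ and $W_N\subset F_NW$ follow from those for $V$ and Theorem~\ref{thm:free}. Let $w\in W_N^p$ with $N>0$ and $p\leq0$. By \eqref{eq:invariance}, $S_W(w,w)\vac$ is a combination of vectors $(L_1^r\rho'w)_{(n)}w$ with $n\geq0$. These lie in $F_{2p-1}$, which does not contain $\vac$. So $w=0$.

Thus $W$ is graded unitary. So is its tensor factor $W^\circ$.
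\end{proof}

\begin{remark}\label{rem:degenerate}
Non-degeneracy can fail. Take a $\beta\gamma$-system with two $\fsl_2$-doublets $q_\pm$ and $\tilde q_\pm$ of opposite $U(1)$-charges, and let $V$ be its $U(1)$-invariant subalgebra. It inherits graded unitarity from the free fields \cite{BeemGarner}. Here $e=q_+\tilde q_+$, and $W$ is of CFT type. But $W$ contains $\partial\log(q_+/\tilde q_+)$, which lies in $F_0W_1$. The preceding proof shows that $F_W$ must be degenerate.
\end{remark}

\begin{corollary}\label{cor:unique}
Let $V$ be graded unitary. Suppose that $W$ is a $\beta\gamma$-system of weight $1/2$, or the tensor product of such a system with $L_{k'}(\g')$ for some $k'<0$. Then the $R$-filtration of $V$ is determined by $\rho$.
\end{corollary}

\begin{proof}
The generators of $W$ have types $1/2$ and $1$. By \eqref{eq:stone}, $F_W$ is the tensor product of the standard filtration of the $\beta\gamma$-system and a filtration of $L_{k'}(\g')$. The latter is weakly polarized.

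The ideal $F_0\cap\g'$ is isotropic by goodness, hence zero. So the conjugation of $\g'$ is compact, and Proposition~\ref{prop:canonical} determines the filtration of $L_{k'}(\g')$. Now apply Theorem~\ref{thm:free}.
\end{proof}

\section{Flavour levels}\label{sec:levels}

We now apply these results to the minimal $W$-algebras. Let $\g\neq\fsl_2$. We use the following facts.

\begin{enumerate}
\item[(a)] The algebra $\cW^k(\g,f)$ is strongly generated by $\omega$, by currents $J^a$ with $a\in\gn$, and by primary fields $G^u$ of weight $3/2$ with $u\in\g_{-1/2}$ \cite{KW}. The levels $k_i$ of the ideals of $\gn$ are given in Table~\ref{table}. We have $G^u_{(2)}G^v=p(k)\langle u,v\rangle\vac$, where $\langle\,,\rangle$ is a non-degenerate form independent of $k$ \cite{AKMPP}.
\item[(b)] For $k\notin\Z_{\geq0}$, the reduction $H^0_{DS,f}(L_k(\g))$ is the simple quotient $\cW_k(\g,f)$ \cite{Arakawa}. This also holds for $\fsl_2$.
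\item[(c)] If $p(k)=0$, then $\cW_k(\g,f)$ is the tensor product of the simple affine vertex algebras of those ideals of $\gn$ with $k_i\neq0$ \cite{AKMPP}.
\end{enumerate}

\begin{table}[ht]
$$
\begin{array}{c|l|l}
\g&\text{ideals of }\gn\text{ and their levels}&\text{roots of }p,\text{ with }k_*\text{ first}\\ \hline
\fsl_n\ (n\geq3)&\fsl_{n-2}:k+1,\quad\C:k+n/2&-n/2,\ \ -1\\
\fso_n\ (n\geq8)&\fso_{n-4}:k+2,\quad\fsl_2:k+(n-4)/2&-(n-4)/2,\ \ -2\\
\fso_7&\fsl_2:2k+4,\quad\fsl_2:k+3/2&-2,\ \ -3/2\\
\fsp_{2n}\ (n\geq2)&\fsp_{2n-2}:k+1/2&-(n+2)/2,\ \ -1/2\\
G_2&\fsl_2:3k+5&-5/3,\ \ -4/3\\
F_4&\fsp_6:k+5/2&-3,\ \ -5/2\\
E_6&\fsl_6:k+3&-4,\ \ -3\\
E_7&\fso_{12}:k+4&-6,\ \ -4\\
E_8&E_7:k+6&-10,\ \ -6
\end{array}
$$
\caption{Minimal reductions. The level of the centre is given up to a positive factor.}\label{table}
\end{table}

By Lemma~\ref{lem:minimal}, there is a homomorphism $\cW^k(\g,f)\to W^\circ$. On $\gn$, the conjugation $\rho'$ is the compact one. The vector $G^u$ is normalized by its leading term $u(-1)$, so $\rho'$ acts on the parameter $u$ by a map that does not depend on $k$. Hence
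\begin{equation}\label{eq:Gnorm}
 i^3S_W(G^u,G^v)=p(k)\,b(u,v),
\end{equation}
where $b$ is a non-degenerate Hermitian form that depends neither on $k$ nor on $V$.

\subsection{The gap}

\begin{lemma}\label{lem:affinegap}
Let $V=L_k(\g)$ with $k<0$ and $k\neq-h^\vee$, and suppose that its canonical filtration is good. Then $k_i\leq0$ for all $i$. If $\g$ is of type $C$, $E$ or $F$, then $p(k)\,b$ is positive semidefinite.
\end{lemma}

\begin{proof}
By (b), $W^\circ=\cW_k(\g,f)$. Its filtration is good and weakly polarized. We have $W^\circ_{1/2}=0$, and $W_1^\circ$ is the sum of the ideals with $k_i\neq0$.

If such an ideal lay in $F_0$, goodness would give $k_i\vac\in F_{-1}$. So $F_0W_1^\circ=0$. Semidefiniteness at $(N,p)=(1,1)$ now gives $k_i<0$ for these ideals, and $W_1^\circ$ is polarized.

In types $C$, $E$ and $F$, the $\gn$-module $\g_{-1/2}$ is irreducible and nontrivial. We may assume that $p(k)\neq0$. If $F_{1/2}W^\circ_{3/2}$ were nonzero, it would contain every $G^u$. Then $G^u_{(1)}G^v\in F_0W^\circ_1=0$ for all $u$ and $v$. But
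$$
 J^a_{(1)}G^u_{(1)}G^v=G^{[a,u]}_{(2)}G^v=p(k)\langle[a,u],v\rangle\vac
$$
is not identically zero. So $F_{1/2}W^\circ_{3/2}=0$. Semidefiniteness at $(3/2,3/2)$, together with \eqref{eq:Gnorm}, proves the last assertion.
\end{proof}

For $k<-h^\vee$ the canonical filtration is good and $p(k)>0$. So Lemma~\ref{lem:affinegap} shows that $b$ is positive definite in types $C$, $E$ and $F$.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By Table~\ref{table}, it suffices to show that $k_i\leq0$ for all $i$, and that $p(k)\geq0$ in types $C$, $E$ and $F$. For $V=L_k(\g)$ this is Lemma~\ref{lem:affinegap}.

Suppose that the Higgsing is regular. Then $W^\circ$ is graded unitary by Theorem~\ref{thm:main}, so $k_i\leq0$. The operators $L_1$ and $L_{-1}$ have order $0$ and are adjoint to each other, so they preserve the degree. Hence the component $y$ of $G^u$ of degree $1/2$ is quasi-primary. By goodness, $y_{(0)}\rho'y\in F_0W^\circ_2=0$. Applying $L_2$ gives
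$$
 0=L_2(y_{(0)}\rho'y)=\tfrac32\,y_{(2)}\rho'y .
$$
Thus $\|y\|=0$. So $G^u$ has degree $3/2$, and \eqref{eq:Gnorm} gives $p(k)\geq0$.
\end{proof}

\subsection{The classification}

\begin{proposition}\label{prop:collapse}
Let $-h^\vee<k<0$. If $\cW_k(\g,f)=\C$, then $L_k(\g)$ is graded unitary. If $\cW_k(\g,f)=L_{k'}(\g')$ for a simple ideal $\g'\subset\gn$ with $-h^\vee(\g')<k'<0$, then $L_k(\g)$ is graded unitary if and only if $L_{k'}(\g')$ is.
\end{proposition}

\begin{proof}
Give $L_k(\g)$ its canonical filtration. By Corollary~\ref{cor:criterion}, Theorem~\ref{thm:free} and Lemma~\ref{lem:minimal}, it is graded unitary exactly when the filtration of $W^\circ$ is good. This is automatic if $W^\circ=\C$.

If $W^\circ=L_{k'}(\g')$, then its filtration is weakly polarized by Theorem~\ref{thm:limit}, and its currents have type $1$. By Proposition~\ref{prop:canonical} it is the canonical filtration of $L_{k'}(\g')$. Apply Corollary~\ref{cor:criterion} once more.
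\end{proof}

\begin{lemma}\label{lem:sl2}
The algebras $L_{-1/2}(\fsl_2)$ and $L_{-3/2}(\fsl_2)$ are graded unitary. The algebra $L_{-1}(\fsl_2)$ is not.
\end{lemma}

\begin{proof}
By (b), $W$ is the simple Virasoro algebra of central charge $1-6(k+1)^2/(k+2)$. For $k=-1/2$ it is $\C$, so Proposition~\ref{prop:collapse} applies.

For $k=-1$ we have $\omega_W\in F_1$ and $S_W(\omega_W,\omega_W)=1/2$. If the filtration were good, then $\omega_W\notin F_0$, since $(\omega_W)_{(3)}\omega_W=\frac12\vac$. This contradicts semidefiniteness at $(2,1)$.

For $k=-3/2$, consider the vertex algebra of $\mathcal N=4$ super Yang--Mills theory with gauge group $SU(2)$. It is graded unitary by \cite{BeemGarner}, and hence so is its part of cohomological degree zero. Its conformal vector is the Sugawara vector of its $\fsl_2$-currents, which have level $-3/2$ \cite[Section~5.3]{BeemEtAl}. Apply Lemma~\ref{lem:conformal}.
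\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
By Theorem~\ref{thm:gap}, only two kinds of level can occur: $k_*$, and the larger root of $p$ in types $C$, $E$ and $F$.

At the larger root, $\cW_k(\g,f)=\C$ by (c). The same holds at $k_*$ for $\fsl_3$, $\fso_8$ and $G_2$. All these algebras are graded unitary by Proposition~\ref{prop:collapse}.

In the remaining cases, (c) and Proposition~\ref{prop:collapse} show that the two pairs on either side of each arrow below are both graded unitary or both not:
\begin{align*}
 (\fsl_n,-\tfrac n2)&\to(\fsl_{n-2},-\tfrac{n-2}2),&
 (\fso_n,-\tfrac{n-4}2)&\to(\fso_{n-4},-\tfrac{n-8}2)\quad(n\geq9),\\
 (\fsp_{2n},-\tfrac{n+2}2)&\to(\fsp_{2n-2},-\tfrac{n+1}2),&
 (\fso_7,-2)&\to(\fsl_2,-\tfrac12),\\
 (F_4,-3)&\to(\fsp_6,-\tfrac12),&
 (E_6,-4)&\to(\fsl_6,-1),\\
 (E_7,-6)&\to(\fso_{12},-2),&
 (E_8,-10)&\to(E_7,-4).
\end{align*}

The chain for $\fsl_n$ ends at $(\fsl_3,-\frac32)$ or $(\fsl_2,-1)$, according as $n$ is odd or even. The chain for $\fsp_{2n}$ ends at $(\fsl_2,-\frac32)$. For $n\equiv0,1,2,3\pmod4$, the chain for $\fso_n$ ends respectively at
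$$
 (\fso_8,-2),\qquad(\fsp_4,-\tfrac12),\qquad(\fsl_4,-1),\qquad(\fso_7,-\tfrac32).
$$
Theorem~\ref{thm:gap} excludes $(\fsl_4,-1)$, $(\fso_7,-\frac32)$, $(\fsl_6,-1)$ and $(\fso_{12},-2)$. The other end points were settled above or in Lemma~\ref{lem:sl2}.

This gives the stated list. The filtration is unique by Corollary~\ref{cor:criterion}.
\end{proof}

\end{document}
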